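\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{ex}[definition]{Example}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\begin{center}
{\Large\bf Lie's three theorems for singular Lie algebroids}
\end{center}
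\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We integrate singular subalgebroids without reference to an ambient Lie algebroid or Lie groupoid. More generally, we determine which sheaves of Lie--Rinehart algebras on a manifold arise by differentiating a tame groupoid, that is, a diffeological groupoid with suitable finite-dimensional charts at its units. They are exactly the locally finitely generated, fibre-determined sheaves whose rank is constant along the leaves. Each has a unique source simply connected integration, and all morphisms integrate. We classify the remaining integrations and show that, over a Lie groupoid, Zambon's holonomy groupoid is the minimal integral of every singular subalgebroid. Over the Weinstein groupoid of a non-integrable Lie algebroid, a minimal integral may fail to exist.
\end{abstract}

\setcounter{tocdepth}{2}
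\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A singular subalgebroid of a Lie algebroid $A$ is a locally finitely generated, involutive module $\cB$ of sections of $A$. Given a Lie groupoid $G$ integrating $A$, the main theorem of Zambon \cite[Thm.~A]{Z} produces a topological groupoid $H^G(\cB)$, the holonomy groupoid, and a morphism $\Phi\colon H^G(\cB)\to G$. The ambient groupoid is used twice: to build $H^G(\cB)$, and then in \cite{AZ} to recover $\cB$ from it. Tribouillard and Zambon \cite{TZ} recently showed that for the construction a local Lie groupoid is enough, so that $A$ need not be integrable.

Here we dispense with both $G$ and $A$. We define a differentiation functor on a class of diffeological groupoids, identify its image, and prove Lie's three theorems for it. The holonomy groupoid is then characterized by a universal property.

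\subsection*{Singular Lie algebroids and tame groupoids}

Let $\cE$ be a sheaf of Lie--Rinehart algebras over the smooth functions of a manifold $M$, with anchor $\rho$ and fibres $E_x$. We call $\cE$ a {\bf singular Lie algebroid} if
\begin{itemize}
\item[(S1)] it is locally finitely generated,
\item[(S2)] a section whose value in every fibre is zero is the zero section,
\item[(S3)] $\dim E_x$ is constant along each leaf of the singular foliation $\rho(\cE)$.
\end{itemize}
Singular subalgebroids of arbitrary Lie algebroids are examples (Lemma \ref{lem:sub}). Other examples do not embed in the sections of any vector bundle, even locally (Example \ref{ex:Z}).

A diffeological groupoid $H\rightrightarrows M$ is {\bf tame} if every unit $1_x$ is the image of a point $u$ under a local subduction from a manifold, and curves in the source fibre through $u$ with the same image have the same velocity at $u$ (Def.~\ref{def:tame}). This condition involves only $H$ and its diffeology. Lie groupoids are tame. We will see that Weinstein groupoids and the holonomy groupoids of \cite{AS,Z} are tame as well.

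\subsection*{Main results}

We write $\Pi(\cE)$ for the groupoid of $\cE$-paths modulo homotopy. The first statement combines Theorems \ref{thm:diff}, \ref{thm:III} and \ref{thm:class}.

\begin{thmx}\label{A}
The Lie functor extends to a functor $\Lie$ from tame groupoids to singular Lie algebroids. A sheaf of Lie--Rinehart algebras $\cE$ is isomorphic to $\Lie(H)$ for some tame groupoid $H$ if and only if it satisfies (S1), (S2) and (S3). In that case $\Pi(\cE)$ is such a groupoid, and up to isomorphism it is the only source simply connected one.
\end{thmx}

The second statement is proved in Theorems \ref{thm:II} and \ref{thm:class}.

\begin{thmx}\label{B}
Let $\cE$ be a singular Lie algebroid, $G$ a tame groupoid, and $\psi\colon\cE\to\Lie(G)$ a morphism covering any smooth map. There is a unique smooth groupoid morphism
$$\Psi\colon\Pi(\cE)\to G\qquad\text{with}\qquad\Lie(\Psi)=\psi.$$
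The functor $\Lie$ is an equivalence between source simply connected tame groupoids and singular Lie algebroids.
\end{thmx}

Let $\cB$ be a singular subalgebroid of $\Lie(G)$. An {\bf integral of $\cB$ over $G$} is a source connected tame groupoid $H$ with an identification $\Lie(H)\cong\cB$, together with a morphism $H\to G$ differentiating to the inclusion. Theorem \ref{thm:class} describes all integrals as quotients of $\Pi(\cB)$. The following strengthening of \cite[Thm.~A]{Z} is proved in Theorem \ref{thm:min} and Proposition \ref{prop:compare}.

\begin{thmx}\label{C}
Let $G$ be a tame groupoid without small periods (Def.~\ref{def:small}), for instance a Lie groupoid. For every singular subalgebroid $\cB$ of $\Lie(G)$ there is a smooth morphism $\Phi\colon H^G(\cB)\to G$, unique up to isomorphism, such that
\begin{itemize}
\item[1)] $H^G(\cB)$ is a source connected tame groupoid with $\Lie(H^G(\cB))\cong\cB$,
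\item[2)] $\Lie(\Phi)$ is the inclusion of $\cB$,
\item[3)] every integral $H$ of $\cB$ over $G$ has a unique morphism $H\to H^G(\cB)$ differentiating to the identity of $\cB$. This morphism is surjective and commutes with the maps to $G$.
\end{itemize}
If $G$ is a Lie groupoid, then $(H^G(\cB),\Phi)$ is the holonomy groupoid of \cite{Z}.
\end{thmx}

The hypothesis on $G$ cannot be omitted. In \S\ref{sec:counter} we give a singular subalgebroid of a non-integrable Lie algebroid $A$ which has no minimal integral over $\Pi(A)$.

\subsection*{Earlier work on holonomy groupoids}

Property 3) is due to Moerdijk--Mr\v{c}un \cite{MM} for wide Lie subalgebroids. For singular subalgebroids, \cite[Prop.~3.17]{Z} proves a minimality property among Lie groupoids inducing $\cB$, following Androulidakis--Skandalis \cite{AS}. Morphisms are integrated in \cite{Z} when they cover the identity or, under a projectability condition, a surjective submersion.

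Androulidakis--Zambon \cite{AZ} recover $\cB$ from $H^G(\cB)$ by differentiating inside $G$. Their notion of integral is defined through the map to $G$ and differs from ours. They classify the smooth integrals, which exist only for projective $\cB$.

For a local Lie groupoid $G$, the main theorem of \cite{TZ} gives a functorial topological groupoid over the Mal'cev completion of $G$. That theorem contains no differentiation statement and no universal property. Joshi--Villatoro \cite{JV} construct a terminal integration for Lie algebroids without nonzero strongly central elements.

\subsection*{Earlier work on integration by paths}

The groupoid $\Pi(\cE)$ itself is not new. For Lie algebroids it is the Weinstein groupoid studied by Crainic--Fernandes \cite{CF}. Garmendia--Villatoro \cite{GV} construct it, with a diffeology, for singular foliations. Villatoro \cite{V1} constructs a set-theoretic fundamental groupoid for any sheaf of Lie--Rinehart algebras. Whether such groupoids can be differentiated back is recorded as unknown in the introductions of \cite{AZ} and \cite{V1}. Theorem \ref{A} answers this for all singular subalgebroids, and more generally under (S1)--(S3).

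For honest Lie algebroids, Villatoro \cite{V2} obtained a Lie functor and Lie's third theorem using quasi-\'etale groupoids, and postponed Lie's second theorem. His groupoids are tame (Example \ref{ex:qe}), so Theorem \ref{B} applies to them. Our charts combine his point of view with the local subduction property of \cite{AZ}. The new feature is that a chart has to be rigid at one point only, and only along the source fibre. This allows the rank to jump.

\medskip
\noindent{\bf Conventions:} Manifolds are Hausdorff and second countable, except that the arrows of a Lie groupoid may form a non-Hausdorff manifold. Source and target are $\bs$ and $\bt$, the product $gh$ is defined when $\bs(g)=\bt(h)$, and $H_x:=\bs^{-1}(x)$. Brackets come from right-invariant vector fields. We put $I=[0,1]$; a smooth family with a parameter in $I$ is understood to extend locally a little beyond the end points. For diffeology we refer to \cite{IZ}.

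\section{Singular Lie algebroids}

In this section we fix the infinitesimal category and give examples.

\subsection{Definition of singular Lie algebroid}

A {\bf sheaf of Lie--Rinehart algebras} on $M$ is a sheaf $\cE$ of $C^\infty_M$-modules with an $\R$-bilinear Lie bracket and a $C^\infty_M$-linear, bracket-preserving anchor $\rho\colon\cE\to\mathfrak X_M$, such that $[\alpha,f\beta]=f[\alpha,\beta]+\rho(\alpha)(f)\beta$. Its fibre $E_x$ is the stalk at $x$ modulo the submodule generated by functions vanishing at $x$. We write $\alpha(x)\in E_x$ for the class of a section, and $E:=\coprod_xE_x$.

Under (S1), the sheaf $\rho(\cE)$ is a singular foliation. By Hermann's theorem (see \cite[\S1]{AS}), the orbits of the flows of the vector fields $\rho(\alpha)$ are initial submanifolds with tangent spaces $\rho(E_x)$. These are the leaves.

\begin{definition}
A {\bf singular Lie algebroid} is a sheaf of Lie--Rinehart algebras satisfying (S1), (S2) and (S3). A {\bf singular subalgebroid} of it is a locally finitely generated subsheaf of modules closed under the bracket.
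\end{definition}

For a Lie algebroid, passing to compactly supported sections gives the singular subalgebroids of \cite{Z}. Condition (S2) is called fibre-determined in \cite{V1}.

Fix a singular Lie algebroid $\cE$. If $e_1(x),\dots,e_n(x)$ is a basis of $E_x$, then by Nakayama's lemma and (S1) the $e_i$ generate $\cE$ near $x$. We call them {\bf minimal generators at $x$}. After a cut-off they are compactly supported global sections.

As in \cite{GV}, a map $a\colon W\to E$ from a manifold is {\bf smooth} if its base map $\gamma\colon W\to M$ is smooth and locally
\begin{equation}\label{eq:coeff}
a=\sum_i a^i\,(\xi_i\circ\gamma)
\end{equation}
for finitely many smooth functions $a^i$ and sections $\xi_i$. Any local generators can serve as the $\xi_i$. By a partition of unity, a single expression \eqref{eq:coeff} holds near any compact set $K\subset W$. There we can take the $\xi_i$ to be compactly supported and to generate $\cE$ near $\gamma(K)$, so that $[\xi_i,\xi_j]=\sum_kc_{ij}^k\xi_k$ near $\gamma(K)$ with smooth $c_{ij}^k$.

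\subsection{Leaves and morphisms}

Let $L$ be a leaf. By (S3), minimal generators at $x\in L$ give a basis of $E_y$ for all $y\in L$ near $x$. Hence $E_L:=\coprod_{y\in L}E_y$ is a vector bundle over $L$. Its smooth maps are the smooth maps to $E$ with base in $L$.

Suppose that $\alpha=\sum a^ie_i$ vanishes along $L$ near $x$. Then the $a^i$ vanish there, and so does $[\alpha,\beta]=\sum\big(a^i[e_i,\beta]-\rho(\beta)(a^i)e_i\big)$, because $\rho(\beta)$ is tangent to $L$. So the bracket restricts to $L$, and $E_L$ is a transitive Lie algebroid. For singular foliations and singular subalgebroids this is the usual Lie algebroid of a leaf \cite{GV,Z}.

\begin{definition}
A {\bf morphism} $\psi\colon\cE\to\cE'$ covering $f\colon M\to M'$ is a fibrewise linear map $E\to E'$ over $f$ which takes smooth maps to smooth maps and restricts, for each leaf $L$, to a Lie algebroid morphism $E_L\to E'_{L'}$ for some leaf $L'$.
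\end{definition}

For Lie algebroids this is the usual notion. For $f=\mathrm{Id}$ it is, by (S2), a map of sheaves of modules preserving anchors and brackets.

Recall that the failure of an anchor-preserving bundle map between Lie algebroids to be a morphism is measured by a tensor, its curvature. Precomposing with a morphism pulls the curvature back. For $\theta=\sum\theta^k(\xi_k\circ\gamma)\colon TW\to E_L$ with $\rho\circ\theta=d\gamma$, the curvature vanishes exactly when
\begin{equation}\label{eq:MC}
\sum_k\Big(d\theta^k(Z,Z')+\sum_{i,j}(c_{ij}^k\circ\gamma)\,\theta^i(Z)\theta^j(Z')\Big)\,\xi_k\circ\gamma=0
\end{equation}
for all vector fields $Z,Z'$ (see \cite[\S4.3]{Mk}). In particular a morphism satisfies
\begin{equation}\label{eq:rel}
\theta(Z)=\alpha\circ\gamma,\quad\theta(Z')=\beta\circ\gamma\quad\Longrightarrow\quad\theta([Z,Z'])=[\alpha,\beta]\circ\gamma .
\end{equation}
If $\theta$ is fibrewise bijective, then \eqref{eq:rel} conversely implies \eqref{eq:MC}.

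\subsection{Examples}

\begin{lemma}\label{lem:sub}
A singular subalgebroid $\cB$ of a singular Lie algebroid $\cE$ is a singular Lie algebroid.
\end{lemma}
\begin{proof}
A section which vanishes in $B_x$ vanishes in $E_x$, so (S2) holds. For (S3), let $e_1,\dots,e_n$ be local generators of $\cB$. Then $B_x=\R^n/K_x$, where $K_x$ consists of the values at $x$ of the germs of relations $\sum k^ie_i=0$.

Take a section $\alpha$ of $\cB$, write $[\alpha,e_i]=\sum c_i^je_j$, and let $\phi_t$ be the flow of $\rho(\alpha)$. Let $S_t(y)$ be the solution operator of $\dot k^j=-\sum_ic_i^j(\phi_ty)k^i$. If $L$ is the leaf of $\cE$ through $y$, the derivation $[\alpha,\cdot\,]$ defines a connection on $E_L$ along $t\mapsto\phi_ty$. For every solution $k(t)$, the curve $\sum k^i(t)e_i(\phi_ty)$ in $E_L$ is parallel. So it vanishes identically if it vanishes at $t=0$.

Now let $k$ be a relation near $x$. By the above and (S2) for $\cE$, the function $\phi_t(y)\mapsto S_t(y)k(y)$ is a relation near $\phi_t(x)$. Thus $S_t(x)K_x\subset K_{\phi_tx}$, and reversing time gives equality.
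\end{proof}

\begin{ex}[Modules supported on a closed set]\label{ex:Z}
Let $A$ be a Lie algebroid and $Z\subset M$ a closed set whose vanishing ideal $\mathcal I_Z$ is preserved by $\rho(\Gamma(A))$. Put
$$\cE=\Gamma(A)\oplus C^\infty_M/\mathcal I_Z,\qquad[(\alpha,f),(\beta,g)]=\big([\alpha,\beta],\,\rho(\alpha)g-\rho(\beta)f\big).$$
Conditions (S1) and (S2) hold. The fibre is $A_x\oplus\R$ on $Z$ and $A_x$ elsewhere.
\begin{itemize}
\item[a)] If $Z$ is a union of leaves, (S3) holds. If $Z$ is also nonempty and nowhere dense, the nonzero section $(0,1)$ has nowhere dense support. Hence near a point of $Z$ the sheaf $\cE$ is not a singular subalgebroid of any Lie algebroid. An instance is the action of $\mathfrak{so}(3)$ on $\R^3$, with $Z$ the unit sphere.
\item[b)] For $A=T\R$ and $Z=(-\infty,0]$ there is a single leaf and (S3) fails. So (S3) is a genuine obstruction in Theorem \ref{A}.\footnote{The introduction of \cite{V1} states that (S1) and (S2) make every derivation $[\alpha,\cdot\,]$ integrate to automorphisms. That would force (S3), so with the present definitions a further hypothesis is needed. We use no result of \cite{V1}.}
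\end{itemize}
\end{ex}

\section{Tame groupoids}

In this section $H\rightrightarrows M$ is a diffeological groupoid over a manifold: $H$ is a diffeological space and all structure maps are smooth. We define tameness and construct $\Lie(H)$.

\subsection{Definition of tame groupoid}\label{sec:deftame}

A smooth map $q\colon U\to H$ is a {\bf local subduction} if it has the following property. Whenever $p\colon W\to H$ is a smooth map from a manifold and $p(w_0)=q(v)$, there is a smooth $\tilde p$ defined near $w_0$ with $q\circ\tilde p=p$ and $\tilde p(w_0)=v$. We say that $\tilde p$ {\bf lifts $p$ through $v$}. Surjectivity is not required. We write $\bs_U=\bs\circ q$, $\bt_U=\bt\circ q$ and $U_y=\bs_U^{-1}(y)$.

\begin{definition}\label{def:tame}
A {\bf chart at $x\in M$} is a triple $(U,q,u)$ consisting of a manifold $U$, a local subduction $q\colon U\to H$ and a point $u$ with $q(u)=1_x$, such that:
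\begin{itemize}
\item[(R)] if $\gamma_1,\gamma_2$ are smooth curves in $U_x$ with $\gamma_1(0)=\gamma_2(0)=u$ and $q\circ\gamma_1=q\circ\gamma_2$, then $\dot\gamma_1(0)=\dot\gamma_2(0)$.
\end{itemize}
The groupoid $H$ is {\bf tame} if it has a chart at every point of $M$.
\end{definition}

The next two observations use only that $q$ is a local subduction. First, a lift of the unit map through $u$ is a local section of both $\bs_U$ and $\bt_U$. After shrinking $U$ we therefore always assume that both maps are submersions, and that
$$U\subset\R^n\times M\text{ is open},\qquad u=(0,x),\qquad\bs_U(\lambda,y)=y,\qquad q(0,y)=1_y.$$
Second, the map $(v',v)\mapsto q(v')q(v)$ on the manifold $U\times_{\bs_U,\bt_U}U$ has a lift $m$ near $(u,u)$, with $m(u,u)=u$.

\begin{ex}[Lie groupoids]
The inclusion of a coordinate neighbourhood of $1_x$ in a Lie groupoid is a chart.
\end{ex}

\begin{ex}[Quasi-\'etale groupoids]\label{ex:qe}
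The singular Lie groupoids of \cite{V2} are covered by local subductions $q\colon U\to H$ from manifolds with two properties. Smooth curves in a fibre of $q$ are constant, and every locally defined smooth map $F$ with $q\circ F=q$ is a local diffeomorphism. We check (R) at a point $u$ with $q(u)=1_x$.

The maps $v\mapsto m(v,(0,\bs_Uv))$ and $v\mapsto m((0,\bt_Uv),v)$ are local diffeomorphisms fixing $u$. Composing $m$ with the inverse of the first, we get $m(v,u)=v$ on $U_x$. The second preserves $\bt_U$, so $m(u,\cdot)$ is a local diffeomorphism of $\bt_U^{-1}(x)$. Given $\gamma_1,\gamma_2$ as in (R), the implicit function theorem yields a curve $k$ through $u$ with $m(\gamma_1,k)=\gamma_2$. Then $q\circ k=1_x$, so $k=u$ and $\gamma_1=\gamma_2$ near $0$.
\end{ex}

\subsection{The Maurer--Cartan form}

From now on $H$ is tame. Let $(U,q,u)$ be a chart at $x$ and put $E_x:=T_uU_x$. A smooth curve $c$ in $H_x$ with $c(0)=1_x$ has a {\bf velocity} in $E_x$, namely the velocity of a lift through $u$. By (R) it does not depend on the lift.

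If $(U',q',u')$ is another chart at $x$, lift $q$ through $u'$. The differential of this lift is a linear map $T_uU_x\to T_{u'}U'_x$ matching the two velocities of each curve. By symmetry it is an isomorphism, so $E_x$ is intrinsic. (It is the internal tangent space of $H_x$ at $1_x$, see \cite{CW}.) Define $\rho\colon E_x\to T_xM$ as $d_u\bt_U$, and put $E=\coprod E_x$.

For a smooth map $p\colon W\to H_x$ define $\delta p\colon TW\to E$, covering $\bt\circ p$, by
$$\delta p(\dot w(0)):=\text{velocity of }\;r\mapsto p(w(r))\,p(w(0))^{-1}.$$
On $T_wW$ this is the differential of a lift of $p\cdot p(w)^{-1}$, so it is well defined and linear. For smooth $f$ and constant $g\in H$ we have
\begin{equation}\label{eq:rules}
\delta(p\circ f)=\delta p\circ df,\qquad\delta(p\cdot g)=\delta p,\qquad\rho\circ\delta p=d(\bt\circ p).
\end{equation}
If $p(t,w)$ is smooth and $\bs\circ p$ does not depend on $t$, we write $\delta_tp$ for $\delta(p(\cdot,w))(\partial_t)$. Likewise $\delta q$ is defined on $\ker d\bs_U$, one source fibre at a time.

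\begin{lemma}\label{lem:frame}
Let $(U,q,u)$ be a chart at $x$ and put $e_i(y):=\delta q(\partial_{\lambda_i}|_{(0,y)})\in E_y$. After shrinking $U$:
\begin{itemize}
\item[a)] there is a frame $Y_1,\dots,Y_n$ of $\ker d\bs_U$ with $\delta q(Y_i)=e_i\circ\bt_U$;
\item[b)] the $e_i(y)$ span $E_y$, and they are a basis when $y\in\bt_U(U_x)$.
\end{itemize}
In particular $\delta q$ is fibrewise bijective on $TU_x$.
\end{lemma}
\begin{proof}
a) The map $F(v)=m((0,\bt_Uv),v)$ satisfies $q\circ F=q$ and $F(u)=u$. It preserves $\bs_U$, and by (R) its differential is the identity on $T_uU_x$. Hence it is a diffeomorphism near $u$. Replacing $m$ by $F^{-1}\circ m$, we may assume $m((0,\bt_Uv),v)=v$. Put
$$Y_i(v):=\partial_{\lambda_i}\big|_{\lambda=0}\,m((\lambda,\bt_Uv),v)\in\ker d_v\bs_U.$$
Since $q\big(m((\lambda,\bt_Uv),v)\big)\,q(v)^{-1}=q(\lambda,\bt_Uv)$, we have $\delta q(Y_i)=e_i\circ\bt_U$. At $u$ this says $Y_i(u)=\partial_{\lambda_i}$, so the $Y_i$ are a frame near $u$.

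b) Every curve in $H_y$ through $1_y$ lifts through $(0,y)$, so the $e_i(y)$ span. Let $v\in U_x$. The kernels of $d_v\bs_U$ and $d_v\bt_U$ have a common complement. So there is a local section $\sigma$ of $\bs_U$ through $v$ for which $\bt_U\circ\sigma$ is a diffeomorphism onto an open set. Conjugation by the bisection $q\circ\sigma$ is an isomorphism between the restrictions of $H$ to neighbourhoods of $x$ and of $\bt_U(v)$. It carries charts to charts, so $\dim E_{\bt_U(v)}=n$.
\end{proof}

\subsection{The differentiation functor}

Let $\Lie(H)$ be the sheaf of those sections of $E$ which are locally of the form $y\mapsto\delta_tb(0,y)$, where $b(t,y)\in H_y$ is smooth and $b(0,y)=1_y$. For a singular Lie algebroid $\cE$, an {\bf $\cE$-path} is a smooth map $a\colon I\to E$ whose base path satisfies $\dot\gamma=\rho\circ a$.

\begin{thm}\label{thm:diff}
The sheaf $\cE=\Lie(H)$ is canonically a singular Lie algebroid, with fibres $E_x$ and anchor $\rho$. It depends functorially on $H$, and for a Lie groupoid it is the usual Lie algebroid. Moreover:
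\begin{itemize}
\item[(D1)] If $p(t,w)$ is smooth and $\bs\circ p$ does not depend on $t$, then $\delta_tp$ is smooth.
\item[(D2)] For every smooth $p\colon W\to H_x$, the map $\delta p\colon TW\to E$ is a morphism.
\item[(D3)] If two paths $c_1,c_2$, each in a source fibre, satisfy $\delta_tc_1=\delta_tc_2$, then $c_2^{-1}c_1$ is constant.
\item[(D4)] Every $\cE$-path $a$ equals $\delta_tc_a$ for a unique path $c_a$ in a source fibre starting at a unit. For a smooth family $a_w$, the map $(t,w)\mapsto c_{a_w}(t)$ is smooth.
\end{itemize}
\end{thm}
\begin{proof}
All charts are taken as in Lemma \ref{lem:frame}.

\emph{The module, and (D1).} Let $p$ be as in (D1) and fix $(t_0,w_0)$. The map $p(t,w)p(t_0,w)^{-1}$ has the same $\delta_t$ as $p$, and its value at $(t_0,w_0)$ is a unit $1_y$. Lift it through $(0,y)$ to any chart containing that point, and expand the $t$-derivative of the lift in the frame $Y_i$. This gives
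$$\delta_tp=\sum a^i\,(e_i\circ\bt\circ p)$$
near $(t_0,w_0)$, with smooth $a^i$. So every section of $\cE$ near $x$ is a smooth combination of the $e_i$. Conversely, $\sum a^ie_i$ comes from $b(t,y)=q(t\,a(y),y)$. Hence $\cE$ is a sheaf of modules satisfying (S1). The $e_i(x)$ are a basis of $E_x$, so evaluation identifies the fibre of $\cE$ at $x$ with $E_x$. This gives (S2) and (D1). The vector fields $\rho(e_i)(y)=d\bt_U(\partial_{\lambda_i}|_{(0,y)})$ are smooth.

\emph{The bracket.} For $\alpha=\sum\alpha^ie_i$, the vector field $\vec\alpha=\sum(\alpha^i\circ\bt_U)Y_i$ is the unique one on $U_x$ with $\delta q(\vec\alpha)=\alpha\circ\bt_U$. Define
$$[\alpha,\beta](x):=\delta q\big([\vec\alpha,\vec\beta](u)\big).$$

\underline{Claim:} \emph{For every smooth map $p$ from a manifold $W$ into a source fibre, $\delta p$ satisfies \eqref{eq:rel}.}

Fix $w\in W$, put $x=\bt(p(w))$, and take the chart used at $x$. Lift $p\cdot p(w)^{-1}$ through $u$ to a map $f$ into $U_x$. Near $w$ we have
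\begin{equation}\label{eq:factor}
\delta p=\delta q\circ df.
\end{equation}
As $\delta q$ is fibrewise injective on $TU_x$, the vector fields $Z,Z'$ in \eqref{eq:rel} are $f$-related to $\vec\alpha,\vec\beta$. So their brackets are $f$-related, which proves the claim.\hfill$\triangle$

We apply the claim three times. Applied to another chart at $x$, it shows that the bracket does not depend on the chart. Next extend $\vec\alpha$ and $\vec\beta$ to $U$ by the same formulas. The claim for $q|_{U_y}$ gives $[\alpha,\beta](y)=\delta q([\vec\alpha,\vec\beta](0,y))$, so $[\alpha,\beta]$ is a section of $\cE$. Finally, the claim for $q|_{U_x}$ gives $[\vec\alpha,\vec\beta]=\overrightarrow{[\alpha,\beta]}$ on $U_x$. Since $\vec\alpha$ is $\bt_U$-related to $\rho(\alpha)$, the Jacobi identity, the Leibniz rule and the compatibility with $\rho$ follow from those for vector fields.

\emph{(S3) and (D2).} The map $\bt_U$ sends the integral curve of $\vec\alpha$ through $u$ to that of $\rho(\alpha)$ through $x$. By Lemma \ref{lem:frame} b), $\dim E_y$ is therefore locally constant along integral curves of $\rho(\alpha)$. This proves (S3). The flows of the $Y_i$ also show that $\bt_U$ maps a neighbourhood of $u$ in $U_x$ submersively to the leaf through $x$. On that neighbourhood $\delta q$ is fibrewise bijective and satisfies \eqref{eq:rel}, so it is a morphism. Now (D2) follows from \eqref{eq:factor}.

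\emph{(D3).} Let $a=\delta_tc_1=\delta_tc_2$, with base path $\gamma$. Fix $t_0$ and take a chart at $x=\gamma(t_0)$. Lift $c_j(t)c_j(t_0)^{-1}$ through $u$ to a curve $v_j$ in $U_x$. By Lemma \ref{lem:frame} b), the coefficients in $a=\sum a^i(e_i\circ\gamma)$ are unique near $t_0$. Hence both lifts solve $\dot v=\sum a^i(t)Y_i(v)$ with $v(t_0)=u$, and they agree. So $c_2^{-1}c_1$ is locally constant.

\emph{(D4).} Fix $(t_0,w_0)$ and take a chart at $\gamma(t_0,w_0)$. Write $a=\sum a^i(t,w)(e_i\circ\gamma)$ and solve
$$\partial_tv=\sum a^i(t,w)Y_i(v),\qquad v(t_0,w)=(0,\gamma(t_0,w)).$$
The maps $\bt_U\circ v$ and $\gamma$ solve the same initial value problem on $M$, so they agree. Thus $\delta_t(q\circ v)=a$ near $(t_0,w_0)$. Finitely many such local solutions cover $I\times\{w_0\}$. By (D3), consecutive ones differ by right multiplication by a smooth function of $w$. After these corrections they patch to a smooth solution $c$, and $c(t,w)c(0,w)^{-1}$ is the required one. Uniqueness follows from (D3).

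\emph{Functoriality.} Let $F\colon H\to H'$ be a smooth morphism of tame groupoids, over any smooth map. Let $\Lie(F)$ send the velocity of $c$ to that of $F\circ c$. On $E_x$ this is the linear map $\delta(F\circ q|_{U_x})$ at $u$. It preserves anchors, respects composition, and satisfies
\begin{equation}\label{eq:nat}
\delta(F\circ p)=\Lie(F)\circ\delta p.
\end{equation}
By \eqref{eq:nat} and (D1) for $H'$, each $\Lie(F)\circ e_i$ is smooth. By (D2) for $H'$, the composite $\Lie(F)\circ\delta q$ is a morphism on $TU_x$. Since $\delta q$ is a fibrewise bijective morphism over a submersion to the leaf, $\Lie(F)$ maps leaves to leaves and has zero curvature on each.

For Lie groupoids all of these definitions are the classical ones.
\end{proof}

\section{The fundamental groupoid}

In this section $\cE$ is a singular Lie algebroid over $M$. We show that its groupoid of paths is tame and differentiates to $\cE$, and then we integrate morphisms.

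\subsection{Construction of the fundamental groupoid}

By \eqref{eq:coeff}, the base of an $\cE$-path is an integral curve of a time-dependent vector field $\sum a^i(t)\rho(\xi_i)$. So the path stays in one leaf $L$ and is an $E_L$-path. By extending the coefficients $a^i$, smooth families of $\cE$-paths extend beyond $I$.

The next lemma is \cite[Prop.~1.3]{CF}, with parameters that may move across the leaves.

\begin{lemma}\label{lem:var}
Let $t\mapsto a(\eps,t,w)$ be a smooth family of $\cE$-paths whose initial points do not depend on $\eps$. For each $w$ there is a unique $b(\eps,t,w)$ such that $b|_{t=0}=0$ and $a\,dt+b\,d\eps$ is a morphism. The map $b$ is smooth in all variables.
\end{lemma}
\begin{proof}
For fixed $w$ all the paths lie in one leaf $L$. In a local frame of $E_L$, condition \eqref{eq:MC} is a linear differential equation in $t$ for $b$. This gives uniqueness.

For existence, write $a$ as in \eqref{eq:coeff} near $\{\eps_0\}\times I\times\{w_0\}$ and solve
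\begin{equation}\label{eq:ode}
\partial_tb^k=\partial_\eps a^k-\sum_{i,j}(c_{ij}^k\circ\gamma)\,a^ib^j,\qquad b^k|_{t=0}=0.
\end{equation}
Then $b=\sum b^k(\xi_k\circ\gamma)$ is smooth and \eqref{eq:MC} holds. It remains to check that $\nu:=\rho(b)-\partial_\eps\gamma$ vanishes. Work in local coordinates, with $X_i=\rho(\xi_i)$. From $\partial_t\gamma=\sum a^iX_i$ and $\sum_kc_{ij}^kX_k=DX_j\,X_i-DX_i\,X_j$ we get $\partial_t\nu=\sum a^i\,DX_i\,\nu$. Since $\nu|_{t=0}=0$, we have $\nu=0$.
\end{proof}

We call $b$ the {\bf variation} of the family. A family $a_\eps$, $\eps\in I$, is a {\bf homotopy} if $b(\eps,1)=0$ for all $\eps$. We use the following results of Crainic--Fernandes \cite[\S1.3, Thm.~2.1, \S4.2]{CF}, valid for any Lie algebroid $A$ and applied to $A=E_L$.
\begin{itemize}
\item[(CF1)] Homotopy is an equivalence relation, and a path is homotopic to its reparametrizations. The classes form a groupoid under concatenation.
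\item[(CF2)] The Banach manifold of $A$-paths of class $C^1$ carries a foliation of finite codimension whose leaves are the homotopy classes. A family $a_\eps$ with fixed end points is tangent to this foliation at $\eps$ exactly when $b(\eps,1)=0$.
\end{itemize}

\begin{definition}
The {\bf fundamental groupoid} $\Pi=\Pi(\cE)$ is the groupoid of homotopy classes of $\cE$-paths. A map $W\to\Pi$ is smooth if it is locally of the form $w\mapsto[a_w]$ for a smooth family of $\cE$-paths.
\end{definition}

To concatenate, we first reparametrize by a fixed function which is constant near $0$ and near $1$. This preserves smooth families, as does reversal, so $\Pi$ is a diffeological groupoid.

Let $\eta_t=\sum a^i(t)\xi_i$ with compactly supported sections $\xi_i$, and let $\phi_t$ be the flow of $\rho(\eta_t)$. Put
$$\Exp(\eta)(y):=[\,t\mapsto\eta_t(\phi_ty)\,].$$
This is a smooth global bisection of $\Pi$, and it depends smoothly on any parameters in the $a^i$. By \eqref{eq:coeff}, \emph{every element of $\Pi$ lies on such a bisection}.

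\subsection{The Maurer--Cartan form of the fundamental groupoid}

We do not yet know that $\Pi$ is tame, so we construct its Maurer--Cartan form by hand.

\begin{lemma}
Let $c$ be a smooth curve in $\Pi_x$, written locally as $c(\eps)=[a_\eps]$, and let $b$ be the variation. Then $\vt_\eps c(\eps):=b(\eps,1)$ does not depend on the family $a_\eps$.
\end{lemma}
\begin{proof}
Suppose first that $c$ is constantly $1_x$. Then the curve $\eps\mapsto a_\eps$ stays in one leaf of the foliation in (CF2). The space of paths is second countable, so this leaf meets a foliation chart in countably many plaques. The transverse coordinate of the curve is thus continuous with countable image, hence locally constant. So $b(\eps,1)=0$.

Now let $a_\eps$ and $a'_\eps$ represent the same curve, with variations $b$ and $b'$. Reparametrizing in $t$ pulls back the morphism $a\,dt+b\,d\eps$, and so does not change $b(\eps,1)$. Follow $a_\eps$ by the reverse of $a'_\eps$. By the first case, the variation of this concatenation vanishes at both ends. Apply the uniqueness in Lemma \ref{lem:var} from each end. The value of the variation at the midpoint is then equal to both $b(\eps,1)$ and $b'(\eps,1)$.
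\end{proof}

For smooth $p\colon W\to\Pi_x$ define $\vt p\colon TW\to E$ by restricting $p$ to curves. By \eqref{eq:ode} the result depends only on the tangent vector, and does so linearly. The rules \eqref{eq:rules} hold for $\vt$. For the second rule, note that the variation is zero along an initial segment which does not depend on $\eps$.

\begin{prop}\label{prop:theta}
Properties (D1)--(D4) hold for $\Pi$ with $\vt$ in place of $\delta$, and
$$c_a(t)=[\,r\mapsto t\,a(tr)\,].$$
In particular $c_a(1)=[a]$.
\end{prop}
\begin{proof}
Property (D1) is the smoothness statement in Lemma \ref{lem:var}.

For (D3), write $c(\eps)=[a_\eps]$ near $\eps_0$. In the rectangle $[\eps_0,\eps]\times I$, the two edge paths from $(\eps_0,0)$ to $(\eps,1)$ are homotopic with fixed ends. Pulling back $a\,dt+b\,d\eps$ along such a homotopy gives a homotopy of $\cE$-paths. Since $b|_{t=0}=0$, the element $c(\eps)c(\eps_0)^{-1}$ is the class of the path $\vt_\eps c$ from $\eps_0$ to $\eps$. So $c_2^{-1}c_1$ is locally constant whenever $\vt_\eps c_1=\vt_\eps c_2$.

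For (D4), the pull-back of $a\,dt$ along $(t,r)\mapsto tr$ is the morphism $t\,a(tr)\,dr+r\,a(tr)\,dt$. Setting $r=1$ gives $\vt_tc_a=a$. Smooth dependence on parameters is clear.

Similarly, let $a_\eps$ be a family with variation $b$. Pulling back along $(\eps,r)\mapsto(\eps,tr)$ gives
\begin{equation}\label{eq:var}
\vt_\eps\big(c_{a_\eps}(t)\big)=b(\eps,t).
\end{equation}

For (D2), first let $p\colon I^2\to\Pi_x$ be such that $p(\eps,0)=g$ is constant, and put $a_\eps=\vt_tp(\eps,\cdot)$. By (D3) we have $p(\eps,t)=c_{a_\eps}(t)\,g$. By \eqref{eq:var}, $\vt p=a\,dt+b\,d\eps$, which is a morphism. For general $W$, any two tangent vectors at a point are the partial derivatives, at the centre of $I^2$, of a smooth map $I^2\to W$ which is constant on the edge $t=0$. So the curvature of $\vt p$ vanishes.
\end{proof}

\subsection{Charts for the fundamental groupoid}

The following lemma is the main step. It turns an equality at one point into a deformation on a neighbourhood, which may meet leaves of other ranks.

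\begin{lemma}\label{lem:join}
Let $p_0,p_1\colon W\to\Pi$ be smooth, with $\bs\circ p_0=\bs\circ p_1$ and $p_0(w_0)=p_1(w_0)$. Near $w_0$ they are joined by a smooth family $p_t$, $t\in I$, such that $\bs\circ p_t$ and $p_t(w_0)$ do not depend on $t$.
\end{lemma}
\begin{proof}
Near $w_0$ write $p_1(w)p_0(w)^{-1}=[a_w]$ for a smooth family with base paths $\gamma_w$. There is a homotopy $a^\eps$ from $a^0=a_{w_0}$ to a zero path $a^1$. Let $\chi\colon I^2\to L$ be its base map and $b$ its variation. Then $b$ vanishes for $t=0$ and for $t=1$.

For fixed $t$, the path $\eps\mapsto c_{a^\eps}(t)$ runs from $c_{a_{w_0}}(t)$ to a unit. By \eqref{eq:var} and Proposition \ref{prop:theta},
\begin{equation}\label{eq:undo}
[\,\eps\mapsto b(\eps,t)\,]=c_{a_{w_0}}(t)^{-1}.
\end{equation}

Choose compactly supported sections $\xi_1,\dots,\xi_N$ generating $\cE$ near $\chi(I^2)$. They define a surjection of vector bundles $I^2\times\R^N\to\chi^*E_L$. Using a splitting of it, write $b=\sum b^k(\xi_k\circ\chi)$ with smooth functions $b^k$ vanishing for $t=0$ and $t=1$. Let $g_t$ be the bisection obtained by applying $\Exp$ to the $\eps$-dependent section $\sum b^k(\eps,t)\xi_k$. Then $g_0$ and $g_1$ are the unit bisection, and $g_t(\gamma_{w_0}(t))$ is the class in \eqref{eq:undo}. Hence
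$$p_t(w):=g_t(\gamma_w(t))\cdot c_{a_w}(t)\cdot p_0(w)$$
has the required properties.
\end{proof}

\begin{prop}\label{prop:chart}
Let $e_1,\dots,e_n$ be compactly supported minimal generators at $x$. The map
$$q(\lambda,y):=\Exp\Big(\sum\lambda_ie_i\Big)(y)$$
is a chart at $x$ on a small enough neighbourhood $U$ of $u=(0,x)$ in $\R^n\times M$.
\end{prop}
\begin{proof}
If $a$ is the path defining $q(\lambda,y)$, then $q(t\lambda,y)=c_a(t)$. Hence
\begin{equation}\label{eq:ei}
\vt q(\partial_{\lambda_i}|_{(0,y)})=e_i(y).
\end{equation}
In particular $\vt q$ is injective on $T_uU_x$. Curves with the same image under $q$ have the same image under $\vt q$, so (R) holds.

By (D1), near $u$ we have $\vt q(\partial_{\lambda_i})=\sum_j\theta_i^j\,(e_j\circ\bt_U)$ for a smooth matrix $\theta$, and $\theta(u)$ is the identity. Choose $U$ so small that $\theta$ is invertible on $U$ and the $e_i$ generate $\cE$ near $\bt_U(U)$. Inverting $\theta$ gives vector fields $Y_j$ tangent to the source fibres with $\vt q(Y_j)=e_j\circ\bt_U$. Each $Y_j$ is $\bt_U$-related to $\rho(e_j)$.

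We show that $q|_U$ is a local subduction. Let $p\colon W\to\Pi$ be smooth with $p(w_0)=q(v_0)$, where $v_0=(\lambda_0,y_0)\in U$. Apply Lemma \ref{lem:join} to $p_0(w)=q(\lambda_0,\bs(p(w)))$ and $p_1=p$. The map $a(t,w):=\vt_tp_t(w)$ is smooth. Its base map $\gamma$ is constantly $z:=\bt_U(v_0)$ on $I\times\{w_0\}$, and $a$ vanishes there.

The $e_j(z)$ may be linearly dependent, so we choose a set $J$ of indices for which $(e_j(z))_{j\in J}$ is a basis of $E_z$. These $e_j$ generate $\cE$ near $z$. Near $I\times\{w_0\}$ we can therefore write $a=\sum_{j\in J}a^j(e_j\circ\gamma)$, and necessarily $a^j(t,w_0)=0$. Consider the equation on $U$
$$\partial_tv=\sum_{j\in J}a^j(t,w)\,Y_j(v),\qquad v(0,w)=(\lambda_0,\bs(p(w))).$$
For $w=w_0$ its solution is the constant $v_0$. So for $w$ near $w_0$ the solution exists on all of $I$, and it is smooth in $(t,w)$.

The maps $\bt_U\circ v$ and $\gamma$ solve the same initial value problem, so they agree. Hence $\vt_t(q\circ v)=a$. By (D3) we get $q(v(t,w))=p_t(w)$. Thus $v(1,\cdot)$ lifts $p$ through $v_0$.
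\end{proof}

\begin{thm}[Lie III]\label{thm:III}
The groupoid $\Pi(\cE)$ is tame and source connected, and there is a canonical isomorphism $\Lie(\Pi(\cE))\cong\cE$ under which $\delta=\vt$.
\end{thm}
\begin{proof}
Tameness is Proposition \ref{prop:chart}, and the paths $c_a$ give source connectedness. Send the velocity of a curve $c$ through $1_x$ to $\vt_tc(0)\in E_x$. In the above chart this map is $\vt q$ on $T_uU_x$, so it is a linear isomorphism. It identifies $\delta$ with $\vt$, because both are invariant under right translations. In particular the anchors agree.

By \eqref{eq:ei}, the generators of $\Lie(\Pi)$ from Lemma \ref{lem:frame} correspond to the generators $e_i$ of $\cE$. By (S2) both sheaves are sheaves of sections of $E$, so they coincide. Finally $\vt q|_{TU_x}$ is a morphism to $\cE$. So \eqref{eq:rel} gives $\vt q([\vec\alpha,\vec\beta](u))=[\alpha,\beta](x)$, and the brackets agree.
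\end{proof}

\subsection{Integration of morphisms}

With (D1)--(D4) available, the classical argument by paths goes through.

\begin{thm}[Lie II]\label{thm:II}
Let $G$ be a tame groupoid and $\psi\colon\cE\to\Lie(G)$ a morphism covering any smooth map. There is a unique smooth morphism $\Psi\colon\Pi(\cE)\to G$ with $\Lie(\Psi)=\psi$.
\end{thm}
\begin{proof}
If $a$ is an $\cE$-path, then $\psi a$ is a $\Lie(G)$-path. Any $\Psi$ as in the statement satisfies $\delta_t(\Psi\circ c_a)=\psi a$ by \eqref{eq:nat}. So we must have
$$\Psi[a]=c_{\psi a}(1).$$

To see that this is well defined, let $a_\eps$ be a homotopy with variation $b$. By (D4), $p(\eps,t)=c_{\psi a_\eps}(t)$ is a smooth map into one source fibre of $G$, and it is constant for $t=0$. Both $\delta p$ and $\psi a\,dt+\psi b\,d\eps$ are morphisms. By the uniqueness in Lemma \ref{lem:var}, $\delta_\eps p=\psi b$. This vanishes at $t=1$, so $p(\eps,1)$ is constant by (D3).

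The map $\Psi$ is smooth by (D4). If $a'$ starts where $a$ ends, the path $c_{\psi a}$ followed by $c_{\psi a'}\cdot c_{\psi a}(1)$ is, after reparametrization, the path associated with the concatenation. So $\Psi$ is multiplicative. By the chain rule, $\Psi(c_a(t))=c_{\psi a}(t)$. Every element of $E$ is the initial value of an $\cE$-path, so $\Lie(\Psi)=\psi$.
\end{proof}

\section{The holonomy groupoid}

In this section we classify the integrations of a singular Lie algebroid. We then single out the minimal integral of a singular subalgebroid and compare it with \cite{Z}.

\subsection{Classification of integrations}

An {\bf integration} of $\cE$ is a tame groupoid $H$ over $M$, whose source fibres are connected by smooth paths, with an isomorphism $\Lie(H)\cong\cE$ covering the identity. It is {\bf source simply connected} if every smooth loop at $1_x$ in $H_x$ is smoothly contractible with fixed end points. By Theorem \ref{thm:II}, every integration comes with a canonical morphism $\pi\colon\Pi(\cE)\to H$.

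\begin{definition}
A {\bf period bundle} is a family $N=\coprod_xN_x$ of subgroups of the isotropy groups of $\Pi(\cE)$, invariant under conjugation, such that
\begin{itemize}
\item[(N1)] every element of $N$ lies on a smooth local section of $\bs$ with values in $N$,
\item[(N2)] every smooth curve in a group $N_x$ is constant.
\end{itemize}
\end{definition}

\begin{thm}[Lie I]\label{thm:class}
Let $\cE$ be a singular Lie algebroid and $\Pi=\Pi(\cE)$.
\begin{itemize}
\item[a)] Up to isomorphism, the integrations of $\cE$ are exactly the quotients $\Pi/N$ by period bundles, with the quotient diffeology.
\item[b)] A morphism $\Pi/N\to\Pi/N'$ differentiating to the identity exists if and only if $N\subset N'$. It is then unique and surjective.
\item[c)] $\Pi/N$ is source simply connected if and only if $N$ consists of the units.
\end{itemize}
Consequently $\Lie$ is an equivalence from source simply connected tame groupoids to singular Lie algebroids.
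\end{thm}
\begin{proof}
a) Let $H$ be an integration. If $c$ is a path in $H_x$ from $1_x$ to $h$, then $\pi[\delta_tc]=h$. So $\pi$ is surjective.

\underline{Claim:} \emph{$\pi$ is a local subduction.}

Take charts $(U,q,u)$ of $\Pi$ and $(U',q',u')$ of $H$ at $x$, and lift $\pi\circ q$ through $u'$ to a map $f$. It commutes with the source submersions, and its differential on $T_uU_x$ is the isomorphism $\Lie(\pi)$. So $f$ is a diffeomorphism near $u$. It follows that a smooth map to $H$ passing through $1_x$ lifts to $\Pi$ through $1_x$.

In general, suppose $p(w_0)=\pi(g)$, and let $\beta$ be a bisection of $\Pi$ through $g$. Lift $p\cdot(\pi\circ\beta\circ\bs\circ p)^{-1}$ through a unit, and multiply the lift on the right by $\beta\circ\bs\circ p$. This lifts $p$ through $g$.\hfill$\triangle$

Thus $H\cong\Pi/N$ as diffeological groupoids, where $N=\ker\pi$. Lifting the unit map through an element of $N$ proves (N1). A curve $c$ in $N_x$ has $\delta_tc=\delta_t(\pi\circ c)=0$, so (D3) gives (N2).

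Conversely, let $N$ be a period bundle and $\pi\colon\Pi\to\Pi/N$ the quotient map. Lifts of composable pairs are composable, so $\Pi/N$ is a diffeological groupoid. It is source connected. Every smooth map to $\Pi/N$ has local lifts. Multiplying by a section as in (N1) moves a lift through any prescribed preimage. So $\pi$ is a local subduction.

Let $(U,q,u)$ be a chart of $\Pi$ at $x$, and let $\gamma_1,\gamma_2$ be curves in $U_x$ through $u$ with the same image under $\pi\circ q$. Then $(q\gamma_2)^{-1}(q\gamma_1)$ is a curve in $N_x$, which is constantly $1_x$ by (N2). So (R) for $q$ implies (R) for $\pi\circ q$, and the latter is a chart. By Lemma \ref{lem:frame}, $\Lie(\pi)$ is fibrewise bijective and takes generators to generators. Hence it is an isomorphism.

b) By the uniqueness in Theorem \ref{thm:II}, such a morphism commutes with the projections from $\Pi$. All the assertions follow.

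c) The loops at $1_x$ in $(\Pi/N)_x$ are the paths $\pi\circ c_a$ with $[a]\in N_x$. If $p$ is a contraction of such a loop, then $\delta p$ is a homotopy from $a$ to the zero path, by (D2). Conversely, a homotopy $a_\eps$ from $a$ to the zero path gives the contraction $\pi(c_{a_\eps}(t))$. So the loop is contractible exactly when $[a]=1_x$.

The final statement now follows from Theorems \ref{thm:III} and \ref{thm:II}.
\end{proof}

\subsection{Minimal integrals}

Let $G$ be a tame groupoid over $M$ and $\cB$ a singular subalgebroid of $\Lie(G)$. By Lemma \ref{lem:sub} and Theorem \ref{thm:II}, the inclusion $\iota$ integrates to $\Psi\colon\Pi(\cB)\to G$. By Theorems \ref{thm:II} and \ref{thm:class}, \emph{the integrals of $\cB$ over $G$ are the quotients $\Pi(\cB)/N$ by period bundles $N\subset\ker\Psi$}. A minimal integral, as in Theorem \ref{C}, exists exactly when there is a largest such $N$.

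Following the recipe used for Lie groupoid morphisms in \cite[Ex.~3.4(4)]{AS} and \cite[Prop.~3.12]{Z}, we put
$$N_G:=\{g\in\Pi(\cB):g\text{ lies on a smooth local section of $\bs$ with values in }\ker\Psi\}.$$
This is a family of subgroups of the isotropy groups. It is invariant under conjugation, because every element of $\Pi(\cB)$ lies on a bisection. It satisfies (N1) and contains every period bundle inside $\ker\Psi$. The only issue is (N2).

If $\xi$ lies in a fibre of $\Lie(G)$ and $\rho(\xi)=0$, then the constant map $\xi$ is a $\Lie(G)$-path. We put $\exp\xi:=c_\xi(1)$.

\begin{definition}\label{def:small}
A tame groupoid $G$ has {\bf no small periods} if the following holds for every smooth map $\xi$ from a manifold to the fibres of $\Lie(G)$ with $\xi(w_0)=0$. For $w$ near $w_0$, if $\rho(\xi(w))=0$ and $\exp\xi(w)$ is a unit, then $\xi(w)=0$.
\end{definition}

We need an elementary case of the period bounding lemma \cite{Yo}. The idea of applying it to holonomy groupoids is due to Debord \cite{De}.

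\begin{lemma}\label{lem:period}
Let $X_1,\dots,X_n$ be vector fields defined near a point $z_0$ of a manifold. For $(\lambda,z)$ near $(0,z_0)$, an integral curve of $\sum\lambda_iX_i$ which starts at $z$ and returns to $z$ at time $1$ is constant.
\end{lemma}
\begin{proof}
For $(\lambda,z)$ near $(0,z_0)$, the curve $\gamma$ stays in a coordinate ball on which $\sum\lambda_iX_i$ has Lipschitz constant at most $1/2$. Let $\kappa=\max_I|\dot\gamma|$. Then $|\dot\gamma(t)-\dot\gamma(t')|\le\kappa/2$ for all $t,t'\in I$. Since $\int_I\dot\gamma=0$, we get $\kappa\le\kappa/2$.
\end{proof}

Applying the lemma to a local frame of right-invariant vector fields shows that \emph{Lie groupoids have no small periods}.

\begin{thm}\label{thm:min}
If $G$ has no small periods, then $N_G$ is a period bundle. Hence
$$H^G(\cB):=\Pi(\cB)/N_G,$$
with the morphism $\Phi$ induced by $\Psi$, has properties 1)--3) of Theorem \ref{C}, and these determine it up to a unique isomorphism.
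\end{thm}
\begin{proof}
Take the chart $q$ of Proposition \ref{prop:chart}, built from minimal generators $e_i$ of $\cB$ at $x$.

\underline{Claim:} \emph{If $U$ is small enough, $(\lambda,y)\in U$ and $\Psi(q(\lambda,y))=1_y$, then $\sum\lambda_i\,\iota(e_i(y))=0$ in the fibre of $\Lie(G)$ at $y$.}

Indeed, the target of $q(\lambda,y)$ is $y$. By Lemma \ref{lem:period}, the integral curve of $\sum\lambda_i\rho(e_i)$ through $y$ is constant. So $\Psi(q(\lambda,y))=\exp\xi(\lambda,y)$, where $\xi(\lambda,y)=\sum\lambda_i\,\iota(e_i(y))$. Now apply Definition \ref{def:small} at $(0,x)$.\hfill$\triangle$

The map $\iota$ need not be injective on fibres, so we use a whole section. Suppose that $(\lambda_0,x)\in U$ and $q(\lambda_0,x)\in N_G$. Take a local section through $q(\lambda_0,x)$ with values in $\ker\Psi$. Lift it through $(\lambda_0,x)$ to a map $y\mapsto(\lambda(y),y)$. By the claim and (S2) for $\Lie(G)$, the section $\sum\lambda_i(\cdot)\,e_i$ is zero near $x$. As $\cB$ is a subsheaf, it is also zero as a section of $\cB$. The $e_i(x)$ are a basis of $B_x$, so $\lambda_0=0$.

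Thus $u$ is the only point of $U_x$ which $q$ maps into $N_G$. Let $c$ be a smooth curve in $(N_G)_x$. The lift of $c(t)c(t_0)^{-1}$ through $u$ must be constant, so $c$ is constant near every $t_0$. This proves (N2). The remaining assertions follow from Theorem \ref{thm:class}.
\end{proof}

\subsection{Comparison with the construction by bisubmersions}

Let $G$ be a Lie groupoid. We recall the construction of \cite[\S3.2 and Appendix C]{Z}. Minimal generators $e_i$ of $\cB$ at $x$ define a path holonomy bisubmersion
$$\varphi_U(\lambda,y)=\text{time-one flow of }\textstyle\sum\lambda_i\overrightarrow{e_i}\text{ applied to }1_y$$
on a neighbourhood $U$ of $(0,x)$. Take a source connected family of these whose sources cover $M$. Let $\cU$ consist of them, their inverses $v\mapsto\varphi_U(v)^{-1}$, and all finite compositions. The composition of $U_1$ and $U_2$ is the map $(v_1,v_2)\mapsto\varphi_{U_1}(v_1)\varphi_{U_2}(v_2)$ on the fibre product.

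A bisection of $U\in\cU$ is a local section $\sigma$ of $\bs_U$ such that $\bt_U\circ\sigma$ is a diffeomorphism onto an open set. There is one through every point. Put $v_1\sim v_2$ if $v_1,v_2$ have the same source and lie on bisections $\sigma_1,\sigma_2$ with $\varphi_{U_1}\circ\sigma_1=\varphi_{U_2}\circ\sigma_2$. The holonomy groupoid of \cite{Z} is $\coprod_{U\in\cU}U/\!\sim$, and it does not depend on the chosen family. It carries the quotient topology and, as in \cite{AZ}, the quotient diffeology.

\begin{prop}\label{prop:compare}
There is an isomorphism of diffeological groupoids $\coprod_{U\in\cU}U/\!\sim\;\cong\Pi(\cB)/N_G$ commuting with the maps to $G$. It is a homeomorphism when the right-hand side has the topology induced by its diffeology.
\end{prop}
\begin{proof}
For each $x\in M$ take a chart $q_U\colon U\to\Pi(\cB)$ as in Proposition \ref{prop:chart}, with $U$ the product of a small ball and a small open set. The definition of $\Psi$ gives $\Psi\circ q_U=\varphi_U$. Build $\cU$ from this family. Taking inverses and products in $\Pi(\cB)$, we get a map $q_U$ with $\Psi\circ q_U=\varphi_U$ for every $U\in\cU$.

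Each $q_U$ is a local subduction. For inverses this is clear. For a composition, suppose $p(w_0)=q_{U_1}(v_1)q_{U_2}(v_2)$. Take a local section $\sigma$ of $\bs_{U_2}$ through $v_2$ and put $f_2=\sigma\circ\bs\circ p$. Let $f_1$ be a lift of $p\cdot(q_{U_2}\circ f_2)^{-1}$ through $v_1$. Then $(f_1,f_2)$ lifts $p$ through $(v_1,v_2)$.

The images of the $q_U$ form a subgroupoid. For every $\cB$-path $a$ and every $t_0$, this subgroupoid contains $c_a(t)c_a(t_0)^{-1}$ for $t$ near $t_0$. So it contains $[a]$, and it is all of $\Pi(\cB)$.

\underline{Claim:} \emph{$v_1\sim v_2$ if and only if $q_{U_1}(v_1)\in q_{U_2}(v_2)N_G$.}

Given bisections $\sigma_1,\sigma_2$ as in the definition of $\sim$, the section $(q_{U_2}\circ\sigma_2)^{-1}(q_{U_1}\circ\sigma_1)$ takes values in $\ker\Psi$. This proves one direction. Conversely, suppose $q_{U_1}(v_1)=q_{U_2}(v_2)\,\nu(x)$ for a smooth local section $\nu$ with values in $\ker\Psi$. Choose a bisection $\sigma_2$ through $v_2$, and let $\sigma_1$ be a lift of $(q_{U_2}\circ\sigma_2)\cdot\nu$ through $v_1$. Then $\varphi_{U_1}\circ\sigma_1=\varphi_{U_2}\circ\sigma_2$. In particular $\sigma_1$ is a bisection, and $v_1\sim v_2$.\hfill$\triangle$

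Thus $\coprod U\to\Pi(\cB)/N_G$ is a surjective local subduction whose fibres are the classes of $\sim$. It respects products and the maps to $G$, so it induces the required isomorphism. The topology of a quotient diffeology is the quotient topology \cite[Ch.~2]{IZ}.
\end{proof}

This completes the proof of Theorem \ref{C}. Taking $G=M\times M$, we see in particular that the holonomy groupoid \cite{AS} of a singular foliation is tame. It is a quotient of every integration $H$ of the foliation, since $(\bt,\bs)\colon H\to M\times M$ makes $H$ an integral over $G$.

\subsection{A singular subalgebroid without a minimal integral}\label{sec:counter}

\begin{prop}
There is a Lie algebroid $A$ over $S^2\times\R$ and a singular subalgebroid $\cB$ of $A$, generated by one section, which has no minimal integral over the tame groupoid $\Pi(A)$.
\end{prop}
\begin{proof}
Choose disjoint compact intervals $J_k\subset(0,1)$, $k\ge1$, converging to $0$. Choose nonzero smooth functions $\beta_k,\chi_k$ supported in $J_k$, with $\chi_k=1$ on the support of $\beta_k$ and $\|\beta_k\|_{C^k}\le2^{-k}$. Choose integers $n_k\ge2^k\|\chi_k\|_{C^k}$. For $r\in\R$ the series
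$$\beta=\sum_k\beta_k,\qquad\mu=\sum_k\frac{\beta_k}{n_k},\qquad\lambda_r=r+\sum_k\Big(\frac{\lfloor rn_k\rfloor}{n_k}-r\Big)\chi_k$$
converge with all derivatives. We have $\lambda_r(0)=r$. Moreover $\lambda_r\beta$ equals $\lfloor rn_k\rfloor\mu$ on $J_k$ and vanishes outside the $J_k$. So
\begin{equation}\label{eq:per}
\lambda_r(y)\beta(y)\in\mu(y)\mathbb Z\qquad\text{for all }y\in\R.
\end{equation}

Let $\omega$ be an area form on $S^2$ of total area $1$. Let $A$ be the central extension, by a trivial line bundle $\R e$, of the tangent bundle to the spheres $S^2\times\{y\}$, with cocycle $\mu(y)\omega$. By the computation of monodromy groups in \cite[\S3]{CF}, at a point of $S^2\times\{y\}$ the element $\exp(\tau e)\in\Pi(A)$ is a unit exactly when $\tau\in\mu(y)\mathbb Z$.

Let $\cB$ be generated by $\beta e$. Its anchor and bracket vanish. Hence $\Pi(\cB)$ is the family of additive groups $B_z$, and $\Psi=\exp\circ\,\iota$. At $z_0\in S^2\times\{0\}$ the germ of $\beta e$ is nonzero. By Nakayama's lemma, $B_{z_0}\cong\R$ with basis $(\beta e)(z_0)$.

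For $r\in\R$ let $N^r$ consist of the integer multiples of the values of the section $\lambda_r\cdot\beta e$ of $\cB$. It satisfies (N1) by construction, and (N2) because its fibres are countable. By \eqref{eq:per} it lies in $\ker\Psi$. So $\Pi(\cB)/N^r$ is an integral of $\cB$ over $\Pi(A)$.

A minimal integral would correspond to a period bundle $N$ containing every $N^r$. Since $N^r_{z_0}=r\mathbb Z$, this gives $N_{z_0}=\R$, which contradicts (N2).
\end{proof}

\end{document}
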